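\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\rr}{\mathbf r(\Sigma)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Elementary Proof of the Koltchinskii--Lounici Bounds\\
for Sample Covariance Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat\Sigma$ be the sample covariance of $n$ independent copies of a
centered Gaussian vector $X$ with values in a separable Banach space and with
covariance $\Sigma$. Koltchinskii and Lounici proved that
\[
\E\|\hat\Sigma-\Sigma\|\asymp
\|\Sigma\|\biggl(\sqrt{\frac{\rr}{n}}\vee\frac{\rr}{n}\biggr),
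\qquad \rr=\frac{(\E\|X\|)^2}{\|\Sigma\|},
\]
that the upper bound extends to subgaussian pregaussian vectors, and that in the
Gaussian case the error concentrates around its mean and its median. We give
short proofs of these results in their full generality. The upper bound is
derived from Taylor's formula and Jensen's inequality, by comparing two
explicit random sequences. It uses no theorem on empirical processes or
majorizing measures, and no comparison theorem. The concentration inequality
follows from the fact that $(\|\Sigma\|+\|\hat\Sigma-\Sigma\|)^{1/2}$ is a
Lipschitz function of the Gaussian coordinates of the sample.
\end{abstract}

\section{Introduction}

Throughout, $E$ is a real separable Banach space and $\ip xu$ is the pairing of
$x\in E$ with $u\in E^*$. Consider a centered random vector $X$ in $E$ whose
linear functionals are square integrable, and independent copies
$X_1,\dots,X_n$ of it. The covariance and the sample covariance are the
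operators from $E^*$ to $E$ given by
\[
\Sigma u:=\E\ip Xu X,\qquad
\hat\Sigma u:=\frac1n\sum_{j=1}^n\ip{X_j}{u}X_j .
\]
We assume that $\Sigma\ne0$ and study the operator norm of
$W:=\hat\Sigma-\Sigma$. By the Cauchy--Schwarz inequality,
$\|\Sigma\|=\sup_{\|u\|\le1}\ip{\Sigma u}{u}$. Since $E$ is separable, we can
fix $u_1,u_2,\dots$ in the unit ball of $E^*$ such that
$\|x\|=\sup_i|\ip x{u_i}|$ for all $x\in E$. The symmetry of $W$ gives
$\|W\|=\sup_i\sup_{\|u\|\le1}|\ip{Wu}{u_i}|=\sup_i\|Wu_i\|$, and hence
\begin{equation}\label{finite}
\Delta_m:=\max_{i,l\le m}|\ip{Wu_i}{u_l}|\ \uparrow\ \|W\|
\qquad\text{as } m\to\infty .
\end{equation}

We write $A\lesssim B$ if $A\le CB$ with a numerical constant $C$, and
$A\asymp B$ if also $B\lesssim A$. The Euclidean norm in $\R^d$ is $|\cdot|$,
and $g,g_1,g_2,\dots$ are independent standard normal vectors in $\R^d$. The
Orlicz norm $\|\eta\|_{\psi_2}$ is the infimum of all $c>0$ with
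$\E e^{\eta^2/c^2}\le2$.

The role of the dimension is played by the following parameter, introduced by
Koltchinskii and Lounici \cite{KL}.

\begin{definition}
If $\Sigma$ is the covariance of a centered Gaussian vector $Y$ in $E$, set
\[
\rr:=\frac{(\E\|Y\|)^2}{\|\Sigma\|}.
\]
\end{definition}

Since $\E|\ip Yu|=(2/\pi)^{1/2}\ip{\Sigma u}{u}^{1/2}$, we always have
$\rr\ge2/\pi$. In a Hilbert space, $\rr$ is of the order of the effective rank
$\operatorname{tr}(\Sigma)/\|\Sigma\|$.

Our purpose is to give simple proofs of the following results of \cite{KL}
(Theorems 4, 5, 6 and 9 there):
\begin{itemize}
\item for Gaussian $X$, the expectation $\E\|W\|$ is of the order of
$\|\Sigma\|(\sqrt{\rr/n}\vee\rr/n)$; the upper bound, together with an
exponential tail bound, holds for every subgaussian and pregaussian $X$;
\item for Gaussian $X$ and $t\ge1$, outside an event of probability $e^{-t}$,
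the distance from $\|W\|$ to its mean or to its median is at most a constant
times
\[
\|\Sigma\|\biggl(\sqrt{\frac tn}\vee\sqrt{\frac{\rr}{n}}\sqrt{\frac tn}
\vee\frac tn\biggr).
\]
\end{itemize}
The only theorem quoted in the proofs is the Gaussian concentration inequality,
and it is needed only for the second item.

\section{Main results}

We first recall the class of distributions for which the upper bound holds.

\begin{definition}
The vector $X$ is \emph{subgaussian} with constant $K$ if
$\|\ip Xu\|_{\psi_2}\le K\|\ip Xu\|_{L_2}$ for every $u\in E^*$. It is
\emph{pregaussian} if its covariance is also the covariance of a centered
Gaussian vector $Y$ in $E$.
\end{definition}

In \cite{KL}, the upper bound for this class is deduced from two substantial
theorems. One is the generic chaining bound for quadratic empirical processes
of Klartag and Mendelson \cite{KM} and Mendelson \cite{Men}, whose tail version
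is due to Dirksen \cite{Dir} and Bednorz \cite{Bed}. The other is Talagrand's
majorizing measure theorem \cite{Tal}.

Short arguments are known in two special cases. For Gaussian vectors, van
Handel \cite{vH17} combined decoupling with the Slepian--Fernique inequality.
For subgaussian vectors in a Euclidean space, Zhivotovskiy \cite{Zhi} used the
variational (PAC-Bayesian) method, which Catoni \cite{Cat} and Oliveira
\cite{Oli} had applied to Gram matrices. The general case is harder. Already
for $n=1$ it implies that $\E\|X\|\lesssim K\,\E\|Y\|$ for every norm, which is
Talagrand's subgaussian comparison theorem for random vectors.

The simplest route to the general case that we know of is that of Liaw,
Mehrabian, Plan and Vershynin \cite{LMPV}. Using Bernstein's inequality and a
case analysis, they show that the process
$(\sum_j\ip{X_j}{v}^2)^{1/2}-\sqrt n|v|$ has subgaussian increments when $X$ is
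isotropic. They then apply the tail form of the comparison theorem. That
theorem has itself received new proofs: by tensorization (Liu \cite{Liu}, see
also \cite{vH25}) and, following work of Zadik \cite{Zad}, by Bayesian
estimation in Gaussian noise (Khribch and Ch\'erief-Abdellatif \cite{KC}).

We will work with the quadratic process itself, and allow the variance proxy of
its increments to depend on the supremum that is being estimated. The increment
bound then reduces to Taylor's formula, and it holds with no restriction on the
Laplace parameter. There is thus no subexponential regime to treat separately,
and all the scales can be summed in one application of Jensen's inequality. The
result is the following exponential bound, which replaces both theorems used in
\cite{KL}. It is proved from first principles in Section~\ref{sec:exp}, where
we also identify the ideas taken from earlier work.

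\begin{theorem}\label{th:exp}
Let $X,X_1,\dots,X_n$ be i.i.d.\ vectors in $\R^d$ such that
$\E e^{\ip Xv^2}\le2$ whenever $|v|\le1$. Let $T$ be a finite subset of the
Euclidean unit ball with $0\in T$, and let $w>0$ satisfy
$\E\max_{v\in T}\ip gv\le w$. Put
\[
Q(v):=\sum_{j=1}^n\bigl(\ip{X_j}{v}^2-\E\ip Xv^2\bigr),\qquad
D:=\max_{v\in T}|Q(v)|.
\]
Then, for $0<\lambda\le1/112$,
\[
\E e^{\lambda D/2}\le2\exp\bigl(10w^2+168n\lambda^2\bigr).
\]
\end{theorem}

We now return to the Banach space $E$ and to the main theorem of \cite{KL}.

\begin{theorem}\label{th:main}
If $X$ is pregaussian and subgaussian with constant $K$, then
\[
\E\|\hat\Sigma-\Sigma\|\lesssim
K^2\|\Sigma\|\biggl(\sqrt{\frac{\rr}{n}}\vee\frac{\rr}{n}\biggr).
\]
If $X$ is Gaussian, then
\[
\E\|\hat\Sigma-\Sigma\|\asymp
\|\Sigma\|\biggl(\sqrt{\frac{\rr}{n}}\vee\frac{\rr}{n}\biggr).
\]
\end{theorem}

\begin{proof}
By homogeneity, assume that $\|\Sigma\|=1$. Write $r=\rr$.

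\emph{Upper bound.} Fix $m$ and let $U:=\{(u_i\pm u_l)/2: i,l\le m\}$. This
subset of the dual unit ball contains $0$, and
$\Delta_m\le2\max_{u\in U}|\ip{Wu}{u}|$ by polarization. Choose an orthonormal
basis $f_1,\dots,f_d$ of the span of $\{\ip Xu:u\in U\}$ in $L_2$, and let
$\bar u\in\R^d$ be the coordinate vector of $\ip Xu$. Then
$\ip{\bar u}{\bar v}=\ip{\Sigma u}{v}$. Hence $T:=\{\bar u:u\in U\}$ lies in
the unit ball, and
\[
\E\max_{u\in U}\ip g{\bar u}=\E\max_{u\in U}\ip Yu\le\E\|Y\|=\sqrt r .
\]
Every linear combination of the $f_i$ is a linear functional of $X$. So
Theorem~\ref{th:exp} applies to the vector $K^{-1}(f_1,\dots,f_d)$, with
$w=\sqrt r$ and $D=nK^{-2}\max_{u\in U}|\ip{Wu}{u}|\ge n\Delta_m/(2K^2)$.
By \eqref{finite} and monotone convergence,
\begin{equation}\label{laplace}
\E\exp\frac{\lambda n\|W\|}{4K^2}\le2\exp\bigl(10r+168n\lambda^2\bigr),
\qquad 0<\lambda\le\frac1{112}.
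\end{equation}
Jensen's inequality now gives
\begin{equation}\label{jensen}
\E\|W\|\le4K^2\Bigl(\frac{10r+\log2}{\lambda n}+168\lambda\Bigr).
\end{equation}
Take $\lambda=\frac1{112}\wedge\sqrt{r/n}$ and recall that $r\ge2/\pi$. This
proves both upper bounds, since a Gaussian vector is subgaussian with
$K=\sqrt{8/3}$.

\emph{Lower bound.} This part is already elementary in \cite{KL}, and we only
condense the argument. Let $X$ be Gaussian. Take $\|u\|\le1$ with
$\sigma^2:=\ip{\Sigma u}{u}>0$, and write
\[
X=Zx+X',\qquad Z:=\ip Xu/\sigma,\quad x:=\Sigma u/\sigma .
\]
The standard normal variable $Z$ is uncorrelated with every linear functional
of $X'$, and so it is independent of $X'$. Decomposing each $X_j$ in the same
way, we get
\[
\frac n\sigma Wu=\zeta x+\sum_{j=1}^nZ_jX_j',\qquad
\zeta:=\sum_{j=1}^n(Z_j^2-1).
\]
Given the $Z_j$, the vector $\sum_jZ_jX_j'$ is symmetric and has the law of
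$(\sum_jZ_j^2)^{1/2}X'$. Since $\|a+b\|+\|a-b\|\ge2(\|a\|\vee\|b\|)$, it
follows that
\[
\frac n\sigma\,\E\|W\|\ge
\max\Bigl\{\E|\zeta|\,\|x\|,\ \E\Bigl(\sum_jZ_j^2\Bigr)^{1/2}\,\E\|X'\|\Bigr\}.
\]
Here $\E(\sum_jZ_j^2)^{1/2}\ge\sqrt n\,\E|Z|\ge\sqrt n/3$. Also
$\E\zeta^2=2n$ and $\E\zeta^4=12n^2+48n\le60n^2$, so H\"older's inequality
gives $\E|\zeta|\ge(\E\zeta^2)^{3/2}(\E\zeta^4)^{-1/2}\ge\sqrt n/3$. Using
$\|x\|+\E\|X'\|\ge\E\|X\|=\sqrt r$ and letting $\sigma\to1$, we obtain
$\E\|W\|\ge\frac16\sqrt{r/n}$. This suffices if $r\le2n$. If $r>2n$, then
$\|\hat\Sigma\|\ge\|X_1\|^2/n$ gives $\E\|W\|\ge r/n-1\ge r/(2n)$.
\end{proof}

Next comes the concentration inequality. Its two forms below correspond to
Theorems~6 and~5 of \cite{KL}, respectively. The proof is in
Section~\ref{sec:conc}.

\begin{theorem}\label{th:conc}
Let $X$ be Gaussian, and let $M$ be the mean or a median of
$\|\hat\Sigma-\Sigma\|$. For every $t\ge1$, with probability at least
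$1-e^{-t}$,
\begin{align}
\Bigl|\|\hat\Sigma-\Sigma\|-M\Bigr|
&\le8\|\Sigma\|^{1/2}(\|\Sigma\|+M)^{1/2}\sqrt{\frac tn}
+16\|\Sigma\|\frac tn\label{implicit}\\
&\lesssim\|\Sigma\|\biggl(\sqrt{\frac tn}\vee
\sqrt{\frac{\rr}{n}}\sqrt{\frac tn}\vee\frac tn\biggr).\label{explicit}
\end{align}
\end{theorem}

The subgaussian tail bound \cite[Theorem 9]{KL} is already contained in
\eqref{laplace}.

\begin{corollary}
Let $X$ be pregaussian and subgaussian with constant $K$. For every $t\ge1$,
with probability at least $1-e^{-t}$,
\[
\|\hat\Sigma-\Sigma\|\lesssim
K^2\|\Sigma\|\biggl(\sqrt{\frac{\rr+t}{n}}\vee\frac{\rr+t}{n}\biggr).
\]
\end{corollary}

\begin{proof}
Let $\|\Sigma\|=1$. By \eqref{laplace} and Markov's inequality, with the stated
probability $\|W\|$ is bounded by the right side of \eqref{jensen} with
$t+\log2$ in place of $\log2$. Take $\lambda=\frac1{112}\wedge\sqrt{(r+t)/n}$.
\end{proof}

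\section{Proof of the exponential bound}\label{sec:exp}

We work under the assumptions of Theorem~\ref{th:exp}. Since
$e^s\ge1+s+s^2/2$ for $s\ge0$, they imply that
\begin{equation}\label{moments}
\E\ip Xv^2\le|v|^2,\qquad \E\ip Xv^4\le2|v|^4,\qquad v\in\R^d.
\end{equation}
The first lemma says that $Q$ has subgaussian increments with the random
variance proxy
\[
V:=6n+2D .
\]

\begin{lemma}\label{lem:incr}
For all $v,v'\in T$ and all $\lambda\in\R$,
\[
\E\exp\bigl\{\lambda(Q(v)-Q(v'))-\lambda^2|v-v'|^2V\bigr\}\le1 .
\]
\end{lemma}

\begin{proof}
The second derivative of $y\mapsto e^{xy-y^2/2}=e^{x^2/2}e^{-(y-x)^2/2}$ is at
most $e^{x^2/2}$. By Taylor's formula,
\[
e^{xy-y^2/2}\le1+xy+\tfrac12y^2e^{x^2/2},\qquad x,y\in\R .
\]
We may assume that $\delta:=|v-v'|>0$. Apply this inequality to
$\xi:=\ip X{v-v'}/\delta$ and $\eta:=\lambda\delta\ip X{v+v'}$. We have
$\E e^{\xi^2}\le2$, and $\E\eta^4\le32\lambda^4\delta^4$ by \eqref{moments}.
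So the Cauchy--Schwarz inequality gives
\[
\E e^{\xi\eta-\eta^2/2}\le1+\E\xi\eta+4\lambda^2\delta^2
\le\exp\bigl(\E\xi\eta+4\lambda^2\delta^2\bigr).
\]
Now $\xi\eta=\lambda(\ip Xv^2-\ip X{v'}^2)$. Multiplying over the $n$
independent observations yields
\[
\E\exp\Bigl\{\lambda(Q(v)-Q(v'))
-\lambda^2\delta^2\Bigl(4n+\frac12\sum_{j=1}^n\ip{X_j}{v+v'}^2\Bigr)\Bigr\}\le1 .
\]
Finally, $\frac12\sum_j\ip{X_j}{v+v'}^2\le
\sum_j\ip{X_j}{v}^2+\sum_j\ip{X_j}{v'}^2\le2(n+D)$ by \eqref{moments}.
\end{proof}

The next construction does not involve the sample. Let $\Pi(y)$ be the point of
$T$ nearest to $y\in\R^d$, with ties broken in a fixed order. Given a sequence
$y_1,y_2,\dots$ in $\R^d$, put $v_0:=0$ and $v_k:=\Pi(y_k)$. Let $s_k:=2^kw$.
For $\theta\in T$, consider two laws of this sequence:
\[
\mathbf P_\theta:\quad y_k=\theta+g_k/s_k,
\qquad\qquad
\mathbf P_*:\quad y_k=v_{k-1}+g_k/s_k .
\]
Their expectations are denoted by $\mathbf E_\theta$ and $\mathbf E_*$. Under
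the first law, the points $v_k$ approach $\theta$. Under the second, they form
a random walk in $T$ that does not depend on $\theta$. The logarithm of the
likelihood ratio of $(y_1,\dots,y_k)$ under $\mathbf P_\theta$ with respect to
$\mathbf P_*$ is
\[
\ell_k:=\sum_{j=1}^k\frac{s_j^2}{2}\bigl(|y_j-v_{j-1}|^2-|y_j-\theta|^2\bigr).
\]

\begin{lemma}\label{lem:walk}
For every $\theta\in T$, we have $\mathbf E_\theta|v_k-\theta|^2\to0$ and
\[
\sum_{k\ge1}2^k\,\mathbf E_\theta|v_k-v_{k-1}|^2\le28,\qquad
\sum_{k\ge1}2^{-k}\,\mathbf E_\theta\ell_k\le10w^2 .
\]
\end{lemma}

\begin{proof}
For $k\ge0$, put $e_k:=\mathbf E_\theta|v_k-\theta|^2$ and
\[
h_k:=\E\max_{v\in T}\Bigl\{\ip g{v-\theta}-\frac{s_k}{2}|v-\theta|^2\Bigr\}.
\]
Taking $v=\theta$ shows that $h_k\ge0$, and dropping the quadratic term shows
that $h_k\le w$. Let $k\ge1$. Completing the square, we see that the maximum is
attained at $\Pi(\theta+g/s_k)$, which has the law of $v_k$ under
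$\mathbf P_\theta$. Inserting this same point into the definition of $h_{k-1}$
gives $h_{k-1}\ge h_k+s_ke_k/4$. Summing over $k$, we get
\[
\sum_{k\ge1}2^ke_k\le4,\qquad\text{and hence}\qquad\sum_{k\ge0}2^ke_k\le5,
\]
because $e_0=|\theta|^2\le1$. In particular, $e_k\to0$. Since
$\mathbf E_\theta|v_k-v_{k-1}|^2\le2e_k+2e_{k-1}$, the first series in the
lemma is at most $2\cdot4+4\cdot5=28$. Under $\mathbf P_\theta$, the vector
$y_j-\theta$ is centered and independent of $v_{j-1}$. Therefore
$\mathbf E_\theta\ell_k=\frac12\sum_{j\le k}s_j^2e_{j-1}\ge0$, and
\[
\sum_{k\ge1}2^{-k}\,\mathbf E_\theta\ell_k
=\sum_{j\ge1}2^{-j}s_j^2e_{j-1}
=w^2\sum_{j\ge1}2^je_{j-1}\le10w^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
For $\lambda\in\R$, define
\[
F_k:=2^k\lambda\bigl(Q(v_k)-Q(v_{k-1})\bigr)-4^k\lambda^2|v_k-v_{k-1}|^2V,
\qquad
R_\lambda:=\sum_{k\ge1}2^{-k}\,\mathbf E_*e^{F_k}.
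\]
The variable $R_\lambda$ is a function of the sample alone. By Fubini's theorem
and Lemma~\ref{lem:incr}, applied with $2^k\lambda$, we have
$\E R_\lambda\le1$.

Now fix the sample. For every $\theta\in T$, a change of measure, Jensen's
inequality and Lemma~\ref{lem:walk} give
\begin{align*}
R_\lambda=\sum_{k\ge1}2^{-k}\,\mathbf E_\theta e^{F_k-\ell_k}
&\ge\exp\Bigl\{\sum_{k\ge1}2^{-k}\,\mathbf E_\theta(F_k-\ell_k)\Bigr\}\\
&\ge\exp\bigl\{\lambda Q(\theta)-28\lambda^2V-10w^2\bigr\}.
\end{align*}
In the last step, the expected increments of $Q$ telescope to
$Q(\theta)-Q(0)=Q(\theta)$. Indeed, as $T$ is finite,
$|Q(v)-Q(v')|\le C|v-v'|^2$ on $T$ for some $C$ depending on $T$ and the
sample. So, by Lemma~\ref{lem:walk}, the series in the exponent converges
absolutely and $\mathbf E_\theta Q(v_k)\to Q(\theta)$.

Maximizing over $\theta$ and over the sign of $\lambda$, we obtain, for
$\lambda>0$,
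\[
\E\exp\bigl\{\lambda D-28\lambda^2(6n+2D)\bigr\}
\le e^{10w^2}\,\E(R_\lambda+R_{-\lambda})\le2e^{10w^2}.
\]
If $\lambda\le1/112$, then $56\lambda^2D\le\lambda D/2$, and the theorem
follows.
\end{proof}

Several ideas in this proof come from earlier work. The bound on
$\sum_k2^ke_k$ is a dyadic form of the identity that expresses the Gaussian
width as an integrated least squares risk, due to Pathak and Zhivotovskiy
\cite[Theorem 2.2]{PZ} and Zadik \cite[Proposition 2.3]{Zad}. Chaining with
relative entropy goes back to Audibert and Bousquet \cite{AB}. The closest
argument is that of Khribch and Ch\'erief-Abdellatif \cite{KC}, who reveal a
random index through Gaussian observations of increasing precision and bound
the information by the estimation risk. Here the explicit walk $\mathbf P_*$
takes the place of their priors, posterior means and mutual information. It
gives an inequality for each fixed sample, and this is what permits a random
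$V$. A 2026 note of Zhivotovskiy, which we know only through its description in
\cite{KC}, proves the comparison theorem by projection integrals and testing;
we therefore claim no priority for Lemma~\ref{lem:walk}. Exponential
inequalities with a random variance proxy are standard for self-normalized sums
\cite{PKL}, and bounding the covariance error in terms of itself is a device of
Rudelson \cite{Rud}. Our contribution is Lemma~\ref{lem:incr} and its
combination with the change of measure above.

\section{Proof of the concentration inequality}\label{sec:conc}

We use the Gaussian concentration inequality in the following form (see, e.g.,
\cite[Theorem~5.6]{BLM}).

\begin{lemma}\label{lem:gauss}
If $G$ is a standard normal vector in a Euclidean space and $f$ is
$L$-Lipschitz, then $\mathbb P\{|f(G)-\E f(G)|>s\}\le2e^{-s^2/(2L^2)}$ for all
$s>0$.
\end{lemma}

The norm $\|W\|$ is not a Lipschitz function of the sample. In \cite{KL} this
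is handled by truncation and iteration, while Adamczak \cite{Ada} uses a
concentration inequality for suprema of quadratic forms. On the other hand, it
is well known that $\|\hat\Sigma\|^{1/2}$ is Lipschitz (see, e.g., \cite{BF}).
The same is true of $(\|\Sigma\|+\|W\|)^{1/2}$, and this is all that is needed.

\begin{lemma}\label{lem:lip}
Let $a_1,\dots,a_m$ belong to the unit ball of $\R^d$. The function
\[
f(A):=\Bigl(1+\max_{i,l\le m}
\bigl|n^{-1}\ip{Aa_i}{Aa_l}-\ip{a_i}{a_l}\bigr|\Bigr)^{1/2},
\qquad A\in\R^{n\times d},
\]
is $n^{-1/2}$-Lipschitz with respect to the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
The terms with $i=l$ show that $n^{-1/2}|Aa_i|\le f(A)$. Let
$H\in\R^{n\times d}$ and $\delta:=n^{-1/2}\|H\|_{\rm HS}$, so that
$n^{-1/2}|Ha_i|\le\delta$. Expanding the inner products gives
\[
f(A+H)^2\le f(A)^2+2f(A)\delta+\delta^2=(f(A)+\delta)^2 .
\]
The same bound holds with $A$ and $A+H$ exchanged.
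\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conc}]
Assume that $\|\Sigma\|=1$, and put $S:=(1+\|W\|)^{1/2}$. Choose
$a_1,\dots,a_m\in\R^m$ with $\ip{a_i}{a_l}=\ip{\Sigma u_i}{u_l}$. Then
$(1+\Delta_m)^{1/2}$ has the law of $f(G)$, where $G$ is an $n\times m$ matrix
with independent standard normal entries. Apply Lemmas~\ref{lem:gauss}
and~\ref{lem:lip}, and let $m\to\infty$. By \eqref{finite}, monotone
convergence and Fatou's lemma,
\[
\mathbb P\{|S-\E S|>s\}\le2e^{-ns^2/2},\qquad s>0 .
\]
Integration gives $\operatorname{Var}(S)\le4/n$. The number $\mu:=(1+M)^{1/2}$
is either $\|S\|_{L_2}$ or a median of $S$. In both cases,
$|\mu-\E S|\le\operatorname{Var}(S)^{1/2}\le2/\sqrt n$. Thus, for $t\ge1$, with
probability at least $1-e^{-t}$,
\[
|S-\mu|\le\sqrt{\frac{2(t+\log2)}{n}}+\frac2{\sqrt n}\le4\sqrt{\frac tn}.
\]
Since $\bigl|\|W\|-M\bigr|=|S^2-\mu^2|\le2\mu|S-\mu|+|S-\mu|^2$, this proves
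\eqref{implicit}. Finally, $M\le2\E\|W\|\lesssim1\vee(\rr/n)$ by Markov's
inequality and Theorem~\ref{th:main}, which gives \eqref{explicit}.
\end{proof}

\end{document}
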